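\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\nr}{\mathrm{nr}}

\title{Large symplectic Galois images unramified at the residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $\ell\geq 5$ and every even integer $g\geq \ell^3/4$, we realise $\GSp_{2g}(\F_\ell)$ and the simple group $\PSp_{2g}(\F_\ell)$ as Galois groups of extensions of $\Q$ in which $\ell$ is unramified. The underlying representations occur in the mod $\ell$ cohomology of cyclic covers of a conic. We prescribe the $\ell$-adic distances between the branch points so that Kummer characters cancel the action of inertia.
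\end{abstract}

\section*{Introduction}

Fix a prime number $\ell\geq5$. Our subject is the ramification at $\ell$ of those Galois extensions of $\Q$ whose group is a symplectic group over $\F_\ell$.

The best known extensions of this kind are torsion fields. A principally polarised abelian variety $A/\Q$ of dimension $g$ gives a representation
$$\overline\rho_{A,\ell}\colon G_\Q\longrightarrow \GSp_{2g}(\F_\ell),$$
which is surjective for most members of a family with large monodromy (cf.~\cite{LSTX}). Surjectivity can also be forced by local conditions. Arias-de-Reyna, Armana, Karemaker, Rebolledo, Thomas and Vila \cite{AAKRTV} do this for Jacobians of genus $3$ curves, and Anni and Dokchitser \cite{AD} treat hyperelliptic curves of higher genus.

One motivation in \cite{AAKRTV} is Birch's problem of realising a given finite group by a tamely ramified extension of $\Q$. For $\GSp_{2g}(\F_\ell)$ it was solved by Arias-de-Reyna and Vila when $g\leq2$ (cf.~\cite{AV09}, \cite{AV11}), and by Bisatt and Dokchitser \cite{BD} under a hypothesis of Goldbach type on $g$. At the prime $\ell$, tameness is the most that torsion fields allow, since they contain the $\ell$-th roots of unity.

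One would like to remove the ramification altogether. For symmetric and alternating groups, any finite set of primes can be kept unramified (cf.~\cite{PV}). For an arbitrary finite group, local conditions can be imposed after enlarging the base field (cf.~\cite[Proposition~3.2]{Cal}). Over $\Q$, much less is known about groups of Lie type at their defining characteristic. In dimension two, odd representations with large image which are unramified at $\ell$ come from mod $\ell$ forms of weight one, and they have been found by computation for individual primes (cf.~\cite{Buz}, \cite{Sch}). The realisations of symplectic groups in \cite{TV}, \cite{DR} and \cite{KLS} do not provide fields unramified at $\ell$. We know of no earlier construction of such fields which works for every $\ell\geq5$.

\bigskip

In this paper we give one. Exactly one of $\ell-1$ and $\ell+1$ is congruent to $2$ modulo $4$; call it $N$.

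\begin{thm}\label{thm:main}
Let $\ell\geq5$ be a prime number and $g\geq\ell^3/4$ an even integer. Then each of $\GSp_{2g}(\F_\ell)$ and $\PSp_{2g}(\F_\ell)$ is the Galois group of infinitely many extensions of $\Q$ which are unramified at $\ell$. If $\ell\equiv3\pmod4$, so is $\Sp_{2g}(\F_\ell)$.

These extensions can also be taken unramified at any given finite set of primes not dividing $N$.
\end{thm}

For half of the primes we can prescribe the action of the whole decomposition group. Write $\varphi=\varphi(N)$ for the value of Euler's function at $N$.

\begin{thm}\label{thm:split}
Let $\ell\geq7$ be a prime with $\ell\equiv3\pmod4$, and let $g\geq\ell^3/4$ be a multiple of $\varphi$. For any characters $\alpha_1,\dots,\alpha_g\colon G_{\Q_\ell}\to\F_\ell^\times$, there is a surjection $\rho\colon G_\Q\to\Sp_{2g}(\F_\ell)$ such that
$$\rho|_{G_{\Q_\ell}}\simeq\bigoplus_{i=1}^g(\alpha_i\oplus\alpha_i^{-1}).$$
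In particular, $\Sp_{2g}(\F_\ell)$ is the Galois group of an extension of $\Q$ in which $\ell$ splits completely.
\end{thm}

A more precise form of Theorem~\ref{thm:main} appears in Section~\ref{sec:proof} (cf.~Theorem~\ref{thm:refined}). It often allows much smaller values of $g$. For instance, if only the prime $\ell$ is to be unramified, every even $g\geq 2$ works for $\ell=5$ and $\ell=7$. The method does not reach odd $g$, nor a fixed $g$ for all $\ell$, and we do not control the primes dividing $N$ or the real place.

\bigskip

The proof has a global part and a local part. Globally, we take the cohomology of a rank one sheaf $\chi$ of geometric order $N$ on a conic with an involution $\tau$. We arrange that $\chi\cdot\tau^*\chi$ is the cyclotomic character, up to a character unramified at $\ell$. This cancels the Tate twist in Poincar\'e duality, so the multiplier of the resulting symplectic representation is unramified at $\ell$.

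Locally, we create the branch points by repeatedly splitting a point into two points at a small $\ell$-adic distance $t$. Each splitting adds two characters to the cohomology. They come from Jacobi sums, twisted by a power of the Kummer character of $t$. Since $N=\ell\pm1$, there are just enough Kummer characters to make them unramified.

Section~\ref{sec:prelim} fixes notation and constructs the family. Section~\ref{sec:ell} contains the analysis at $\ell$. It depends on a combinatorial statement, Proposition~\ref{pr:lists}, which we prove in Section~\ref{sec:lists}. The other primes are treated in Section~\ref{sec:p}. In Section~\ref{sec:proof} we compute the monodromy of the family and specialise.

\medskip

Several ingredients are borrowed. Cyclic covers whose deck transformations are defined over $\Q$ are classical (cf.~\cite{MM}). Nesterov \cite{Nes} has recently used their cohomology, together with a degeneration argument, to realise linear and unitary groups. Our way of removing the cyclotomic multiplier is in the spirit of Shih \cite{Shih}. The monodromy computation follows the pattern of \cite{DR} and \cite{Hall}, and the passage from local to global by approximation is used for the tame problem in \cite{AK} and \cite{BD}. The new point is the cancellation of inertia at $\ell$.

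\section{Geometric preliminaries}\label{sec:prelim}

Write $N=\ell-\varepsilon=2M$. Thus $\varepsilon=1$ if $\ell\equiv3\pmod4$ and $\varepsilon=-1$ otherwise, and $M\geq3$ is odd. Let $E$ be the residue field of $\Q_\ell(\mu_N)$, which is $\F_\ell$ if $\varepsilon=1$ and $\F_{\ell^2}$ if $\varepsilon=-1$. We fix an embedding $\overline\Q\subset\overline\Q_\ell$ and identify $\mu_N(\overline\Q)$ with $\mu_N(E)$ by reduction. We denote by $\omega$ the mod $\ell$ cyclotomic character.

Let $A\subset\Z/N\Z$ be the set of elements of order $M$. It consists of $\varphi/2$ pairs $\{e,-e\}$, so its elements have sum zero.

\subsection{Characters on curves of genus $0$}

By a \emph{character of} a field $k$ of characteristic zero we mean a continuous homomorphism $G_k\to E^\times$. For $a\in k^\times$, let $\{a\}$ be the quadratic character attached to $\sqrt a$. If $k$ is an extension of $\Q(\mu_N)$, let $[a]$ be the Kummer character $\sigma\mapsto\sigma(a^{1/N})/a^{1/N}$. Then $[a]^M=\{a\}$.

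Let $Y$ be a smooth projective curve of genus $0$ over $k$, and $\chi$ a character of $k(Y)$. We say that $\chi$ has \emph{exponent} $e\in\Z/N\Z$ at a geometric point $z$, with local parameter $w$, if it agrees with $[w]^e$ on the inertia group at $z$. Two characters with the same exponents everywhere differ by a character of $k$.

If $\mu_N\subset k$ and $z,w$ are defined over $k$, the restriction of $\chi$ to $k((w))$ is $\gamma[w]^e$ for a character $\gamma$ of $k$. We call $\gamma$ the \emph{leading term} of $\chi$ with respect to $w$. It depends only on the differential of $w$ at $z$, and replacing $w$ by $w/t$ multiplies it by $[t]^e$.

Suppose that the set $B$ of ramified geometric points is not empty. We view $\chi$ as a rank one sheaf on $Y\setminus B$ and put
$$V(\chi)=H^1_c\bigl((Y\setminus B)_{\overline k},\chi\bigr).$$
This is a representation of $G_k$ over $E$ of dimension $|B|-2$. As every local monodromy is non-trivial, it agrees with ordinary cohomology, and Poincar\'e duality reads
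\begin{equation}\label{eq:dual}
V(\chi)^\vee\simeq V(\chi^{-1})\otimes\omega.
\end{equation}

For $a,b\in\Z/N\Z$ with $a,b,a+b\neq0$, let $J(a,b)$ be the character $V([u]^a[u-1]^b)$, where $u$ is a coordinate on $\PP^1$. Represent $a$ and $b$ by integers between $1$ and $N-1$. We say that $(a,b)$ has \emph{type} $0$ if their sum is less than $N$, and \emph{type} $1$ otherwise. The following is a form of Stickelberger's theorem.

\begin{lm}\label{lm:jacobi}
As a character of $\Q_\ell^\nr$, $J(a,b)$ depends only on the type $i$ of $(a,b)$; we denote it by $J_i$. We have $J_i^N=1$ if $\varepsilon=1$, and $J_i^N=\omega^{-1}$ if $\varepsilon=-1$.
\end{lm}

\begin{proof}
The Fermat curve of degree $N$ has good reduction over $\Q_\ell(\mu_N)$. Its $H^1$ with coefficients in $\Z_\ell[\mu_N]$ splits under $\mu_N^2$ into crystalline characters. Up to an unramified twist, $J(a,b)$ is the reduction of one of them.

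The eigencharacters of $\mu_N^2$ on the regular differentials are exactly the pairs of type $0$. The automorphisms of $\Q_\ell(\mu_N)$ over $\Q_\ell$ multiply $(a,b)$ by $1$ or $\varepsilon$, and negation exchanges the two types. So the type determines the Hodge--Tate weight at every embedding. A crystalline character whose weights all vanish is unramified, which proves the first claim.

If $\varepsilon=1$, then $E^\times=\mu_N$. If $\varepsilon=-1$, applying Frobenius to the coefficients gives $J(a,b)^\ell=J(-a,-b)$, and \eqref{eq:dual} gives $J(a,b)J(-a,-b)=\omega^{-1}$.
\end{proof}

\subsection{Middle convolution and transvections}

We recall the properties of Katz's middle convolution \cite{Katz} that we need. For arbitrary coefficient fields see \cite[\S\S2--4]{DR}, and see \cite{DR2}, \cite{DW} for the cohomological description.

\begin{pr}\label{pr:mc}
Let $B\subset\C$ be finite, and let $\mathcal L$ be an absolutely irreducible local system of $E$-vector spaces of rank at least $2$ on $\C\setminus B$, with local monodromies $T_b$. The spaces
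$$H^1\bigl(\PP^1(\C),j_*(\mathcal L\otimes\{x-s\})\bigr),\qquad s\in\C\setminus B,$$
where $j$ is the inclusion of $\C\setminus(B\cup\{s\})$, form an absolutely irreducible local system. Its local monodromy $T_b'$ at $b\in B$, restricted to the image of $T_b'-1$, is isomorphic to $-T_b$ restricted to the image of $T_b-1$.
\end{pr}

A \emph{transvection} is a unipotent element $T$ such that $T-1$ has rank one. Let $W$ be a vector space over the prime field $\F_\ell$. By a theorem of McLaughlin \cite{McL}, an irreducible subgroup of $\GL(W)$ generated by transvections is $\SL(W)$, or $\Sp(W)$ for some symplectic form.

\begin{lm}\label{lm:group}
Let $G\subset\GL(W)$ be irreducible and contain a transvection. Suppose that $G$ is generated by elements $T$ such that $T-1$ has rank at most $2$ and $-1$ is not an eigenvalue of $T$. Then $G$ contains $\SL(W)$ or $\Sp(W)$.
\end{lm}

\begin{proof}
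Let $G_0$ be the normal subgroup generated by the transvections of $G$. By Clifford's theorem, $W$ is a semisimple $G_0$-module, and $G$ permutes its isotypic components $W_i$ transitively. So $G_0$ acts non-trivially on each $W_i$. A transvection acts non-trivially on exactly one summand of a direct sum of $G_0$-modules. Hence each $W_i$ is irreducible, of dimension at least $2$.

Suppose that a generator $T$ permutes $W_1,\dots,W_r$ cyclically, with $r\geq2$. Its fixed space in their sum has dimension at most $\dim W_1$, so $(r-1)\dim W_1\leq2$. Thus $r=\dim W_1=2$, and $T$ has the eigenvalue $1$ on $W_1\oplus W_2$. On this space $T$ is conjugate to $-T$, which is a contradiction. So $G_0$ is irreducible, and McLaughlin's theorem applies.
\end{proof}

\subsection{A family of characters on a conic}\label{subsec:family}

Let $S$ be a finite set of primes which contains $\ell$ and no divisor of $N$. Let $\nu\colon G_\Q\to\F_\ell^\times$ be a character unramified at $S$; it will be the multiplier of our representations. Put $\psi=\omega\nu$, and let $d$ be the squarefree integer with $\psi^{(\ell-1)/2}=\{d\}$. The only prime of $S$ dividing $d$ is $\ell$. Put $F=\Q(\sqrt d)$.

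\begin{defn}
The character $\nu$ is \emph{suitable} if $\varepsilon=1$, or if $\psi$ is even and no prime at which $\nu$ ramifies is split in $F$.
\end{defn}

We assume from now on that $\nu$ is suitable. For $c\in\Q^\times$, consider the projective conic
$$Y\colon y^2=c(x^2-d),\qquad \tau(x,y)=(x,-y).$$
Let $D$ be the divisor of poles of $x$, of degree $2$. If $\varepsilon=1$, put $Y'=Y_{\Q_\ell}$. If $\varepsilon=-1$, let $Y'$ be the conic $y^2=cc'(x^2-d)$ over $\Q_\ell$, where $c'\in\Z_\ell^\times$ is a non-square. We identify $Y'$ with $Y$ over $\Q_\ell(\mu_N)$.

\begin{lm}\label{lm:kappa}
There are $c\in\Q^\times$ and a character $\kappa$ of $\Q(Y)$ such that:
\begin{enumerate}
\item $\kappa\cdot\tau^*\kappa=\psi$, and $\kappa^\ell=\tau^*\kappa$ if $\varepsilon=-1$;
\item the restriction of $\kappa$ to $F(Y)$ is $\lambda\{x-\sqrt d\}$, for a character $\lambda$ of $F$;
\item at the primes of $S\setminus\{\ell\}$, $c$ is a unit and $\lambda$ is unramified;
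\item $Y'(\Q_\ell)$ is not empty.
\end{enumerate}
\end{lm}

\begin{proof}
Suppose that $\varepsilon=1$. The character $\lambda_0=\psi^{(M+1)/2}$ satisfies $\lambda_0^2=\psi\{d\}$. Take $c=1$, $u=x+y$ and $\kappa=\lambda_0\{2u\}$. Then $u$ is a coordinate on $Y$, we have $u\cdot\tau^*u=d$, and $x-\sqrt d=(u-\sqrt d)^2/2u$. All four claims follow.

Suppose that $\varepsilon=-1$. The obstruction to finding a square root of $\psi$ with values in $\overline\F_\ell^\times$ lies in $H^2(G_\Q,\pm1)=\mathrm{Br}(\Q)[2]$. It vanishes at infinity and at the primes where $\psi$ is unramified. The remaining primes are not split in $F$, so the obstruction vanishes over $F$. Choose $\lambda$ with $\lambda^2=\psi|_{G_F}$. The values of $\psi$ on $G_F$ are squares in $\F_\ell^\times$, so $\lambda$ has values in $\F_\ell^\times$. After a quadratic twist, $\lambda$ is unramified above the primes of $S\setminus\{\ell\}$, which are odd.

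Let $L$ be the representation of $G_{\Q(x)}$ induced from the character $\alpha=\lambda\{x-\sqrt d\}$ of $F(x)$. It is absolutely irreducible, because $\alpha$ and its conjugate $\alpha'$ ramify at different points. By the transfer formula for the determinant of an induced representation, $(\det\Ind\lambda)^2=\psi^2$. So $\det\Ind\lambda=\psi\{c\}$ for a squarefree integer $c$, which satisfies (3). The same formula gives
$$\det L=\psi\,\{c(x^2-d)\}.$$

Over $F(Y)$ we now have $\alpha\alpha'=\psi=\alpha^2$, so $\alpha=\alpha'$. Hence $\alpha$ extends to a homomorphism $\kappa\colon G_{\Q(Y)}\to\overline\F_\ell^\times$, and $L$ restricts to $\kappa\oplus\kappa\{d\}$. Taking determinants gives $\kappa^2=\psi\{d\}$. So $\kappa$ has values in $E^\times$, and $\kappa^{\ell-1}=\{d\}$ because $(\ell-1)/2$ is even. As $L$ is absolutely irreducible, $\tau$ exchanges the two summands. Thus $\tau^*\kappa=\kappa\{d\}=\kappa^\ell$, which proves (1) and (2).

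If $Y$ had points over $\Q_\ell$, specialising $\kappa$ would give a character $\beta$ of $\Q_\ell$ with $\beta^{\ell+1}=\psi$. On inertia $\beta$ has order dividing $\ell-1$, so there $\beta^{\ell+1}=\beta^2$ cannot equal $\omega$. Hence the Hilbert symbol $(c,d)_\ell$ is $-1$. Since $v_\ell(d)=1$, we get $(cc',d)_\ell=1$, which is (4).
\end{proof}

Fix $c$ and $\kappa$ as in the lemma. Let $R=\Q(\mu_N)$, with maximal real subfield $R^+$. Let $Y^+$ be the conic $y^2=c(\zeta-\zeta^{-1})^2(x^2-d)$ over $R^+$, where $\zeta$ is a primitive $M$-th root of unity. Its function field consists of the $h\in R(Y)$ whose complex conjugate is $\tau^*h$. The prime $\ell$ splits completely in $R^+$, and $Y^+$ becomes $Y'$ at each place above $\ell$.

For such a function $h\neq0$, let $\eta_h$ be the corestriction of $[h]^2$ from $R(Y)$ to $\Q(Y)$. The automorphism $\sigma_a\colon\zeta\mapsto\zeta^a$ takes $[h]^2$ to $[\sigma_ah]^{2/a}$, where we choose $a$ to be a unit modulo $N$. Taking $a=-1$ shows that $\tau^*\eta_h=\eta_h^{-1}$. Writing $h_{2/a}=\sigma_ah$, we also get
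$$\eta_h|_{R(Y)}=\prod_{e\in A}[h_e]^e,\qquad h_{-e}=\tau^*h_e.$$

Let $m\geq1$ and $n\geq0$ be integers, and put
$$g=m\varphi+2n.$$
Consider the affine space over $\Q$ whose rational points are the pairs $P=(h,f)$, where $h\in H^0(Y^+,\mathcal O(mD))$ and $f\in\Q[x]$ has degree at most $2n+1$. Let $U$ be the dense open subset on which $f$ has degree $2n+1$, each $h_e$ has divisor of poles $mD$, and $f\prod_e h_e$ has only simple zeros on $Y$. For a point $P$ of $U$ over any extension of $\Q$, put
$$\chi_P=\kappa\,\eta_h\,\{f\}.$$
By construction,
\begin{equation}\label{eq:sym}
\chi_P\cdot\tau^*\chi_P=\psi,\qquad\text{and}\qquad \chi_P^\ell=\tau^*\chi_P\ \text{ if }\varepsilon=-1.
\end{equation}
Over a field containing $R$ and $F$, we have
\begin{equation}\label{eq:geom}
\chi_P=\lambda\,\{(x-\sqrt d)f\}\prod_{e\in A}[h_e]^e.
\end{equation}

So $\chi_P$ has exponent $e$ at each of the $2m$ zeros of $h_e$, and exponent $M$ at each of the $4n+2$ zeros of $f$. It is unramified elsewhere: $x-\sqrt d$ has a double zero on $Y$, the polynomial $(x-\sqrt d)f$ has even degree, and $\sum_{e\in A}e=0$. These $2g+2$ points form a divisor in $Y\times U$ which is finite \'etale over $U$, and the characters $\chi_P$ form a lisse sheaf on its complement. Hence the $V(\chi_P)$ are the fibres of a lisse sheaf $\mathcal V$ of rank $2g$ on $U$.

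\section{Local conditions at $\ell$}\label{sec:ell}

In this section we find a point $P\in U(\Q_\ell)$ such that $V(\chi_P)$ is unramified. The next definition records the order in which the branch points will be created.

\begin{defn}\label{def:list}
To \emph{split} an entry $e$ of a list of non-zero elements of $\Z/N\Z$ is to replace it by two non-zero entries $a,b$ with $a+b=e$. The \emph{type} of the splitting is the type of $(a,b)$.

A list is \emph{admissible} if it can be obtained from a single unit by successive splittings which obey one rule: an entry that is not a unit may only be split with the same type as the splitting that produced it.

A list has \emph{shape} $(m,n)$ if it consists of $2n+1$ entries equal to $M$ and of exactly $2m$ entries from each pair $\{e,-e\}\subset A$.
\end{defn}

We prove the following in Section~\ref{sec:lists}.

\begin{pr}\label{pr:lists}
If $2m\geq3\varphi+n(M+1)+2$, there is an admissible list of shape $(m,n)$. If moreover $n=0$, it can be obtained by splitting only units.
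\end{pr}

Let $k$ be $\Q_\ell^\nr$; when $\varepsilon=1$ we also allow $k=\Q_\ell$. In both cases $k$ is henselian, $\mu_N\subset k$, and $Y_k=Y'_k$. A \emph{configuration} is a pair $(\chi,Z)$ of the following kind. The set $Z\subset Y'(\Q_\ell)$ is finite, non-empty, and disjoint from $\tau Z$ and from $D$. The character $\chi$ of $k(Y)$ satisfies $\chi\cdot\tau^*\chi=\psi$, has non-zero exponents on $Z\cup\tau Z$, and is unramified elsewhere. Its exponents at $z$ and $\tau z$ are then opposite.

\begin{lm}\label{lm:collision}
Let $(\chi,Z)$ be a configuration, and let $z\in Z$ have exponent $e=a+b$ with $a,b\neq0$. Let $w\in\Q_\ell(Y')$ have divisor $z-\tau z$, and let $\gamma$ be the leading term of $\chi$ with respect to $w$. For $t\in\Q_\ell^\times$, let $z_t$ be the point $w=t$, and put
$$\chi_t=\chi\cdot[1-t/w]^b\,[1-t/\tau^*w]^{-b}.$$
For all sufficiently small $t$, the pair $(\chi_t,Z\cup\{z_t\})$ is a configuration with exponents $a$ at $z$ and $b$ at $z_t$, and
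\begin{equation}\label{eq:collision}
V(\chi_t)\simeq V(\chi)\oplus\alpha\oplus\nu\alpha^{-1},\qquad\alpha=\gamma\,[t]^eJ(a,b).
\end{equation}
If $k=\Q_\ell^\nr$, the leading terms of $\chi_t$ at $z$ and $z_t$, with respect to $w/t$ and $(w-t)/t$, both equal $\gamma[t]^e$. The leading terms at the other points of $Z$ are unchanged.
\end{lm}

\begin{proof}
The claims on exponents and leading terms follow from the formula for $\chi_t$. Indeed, elements of $k$ close to $1$ are $N$-th powers, and $-1$ is an $N$-th power in $\Q_\ell^\nr$.

We first prove \eqref{eq:collision} over $k((t))$, treating $t$ as an indeterminate. Blow up $Y\times\mathrm{Spec}\,k[[t]]$ at the points $z$ and $\tau z$ of the special fibre. The new special fibre is $Y$ with two lines attached, and the branch points extend to disjoint sections of the smooth locus. We compute the nearby cycles of the extension by zero of $\chi_t$ (cf.~\cite[Exp.~XIII]{SGA7}). All ramification is tame, since $k$ has characteristic zero.

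The nearby cycles vanish at the marked points. They vanish at the two nodes as well, because the Milnor fibre is an annulus on which $\chi_t$ has the non-zero exponent $\pm e$. Away from these points, they are lisse of rank one. On $Y$ we obtain $\chi$. On the line with coordinate $u=w/t$ we obtain $\gamma[t]^e[u]^a[u-1]^b$. On the line with coordinate $u=\tau^*w/t$ we obtain $\psi\gamma^{-1}[t]^{-e}[u]^{-a}[u-1]^{-b}$.

By proper base change, $V(\chi_t)$ is the direct sum of the compactly supported cohomology groups of these three sheaves. They are $V(\chi)$, $\alpha$ and $\psi\gamma^{-1}[t]^{-e}J(-a,-b)$. The last is $\nu\alpha^{-1}$, by \eqref{eq:dual}.

Both sides of \eqref{eq:collision} define lisse sheaves on a punctured Zariski neighbourhood of $t=0$ in $\mathbb A^1_k$. The isomorphisms between them form a finite \'etale cover of this neighbourhood, and we have just found a $k((t))$-point on it. The normalisation of $\mathbb A^1_k$ in this cover therefore has a $k$-point above $t=0$ at which it is \'etale. By the implicit function theorem over the henselian field $k$, there are $k$-points above all sufficiently small $t\in k^\times$. This proves \eqref{eq:collision}.
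\end{proof}

\begin{pr}\label{pr:ell}
Suppose that there is an admissible list of shape $(m,n)$.
\begin{enumerate}
\item There is a point $P\in U(\Q_\ell)$ such that $V(\chi_P)$ is unramified.
\item Suppose further that $\varepsilon=1$, $\nu=1$, and that only units are split. Then, for any characters $\alpha_1,\dots,\alpha_g$ of $\Q_\ell$, there is a point $P\in U(\Q_\ell)$ with $V(\chi_P)\simeq\bigoplus_i(\alpha_i\oplus\alpha_i^{-1})$.
\end{enumerate}
\end{pr}

\begin{proof}
Take $k=\Q_\ell^\nr$ for (1) and $k=\Q_\ell$ for (2). We construct a configuration whose exponents on $Z$ form the given list, and then locate it in the family.

\emph{The first configuration.} Let $e_0$ be the unit from which the list is obtained; it is odd. By Lemma~\ref{lm:kappa}, $Y'\simeq\PP^1_{\Q_\ell}$. The fixed points of $\tau$ have residue field $\Q_\ell(\sqrt d)$. Choose $z\in Y'(\Q_\ell)$ outside $D$, and $u\in\Q_\ell(Y')$ with divisor $z-\tau z$. The constant $u\cdot\tau^*u$ is the value of $u^2$ at the fixed points, so after scaling $u$ it equals $d$.

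We claim that $\psi[d]^{-e_0}=\gamma^2$ for a character $\gamma$ of $k$. If $\varepsilon=1$, the $M$-th power of the left side is trivial and $M$ is odd. If $\varepsilon=-1$, the characters of $k$ form a cyclic group of order $\ell^2-1$. In it, $\psi=\omega$ and $[d]$ have orders $\ell-1$ and $\ell+1$, so both are squares. This proves the claim. Then $\chi=\gamma[u]^{e_0}$ and $Z=\{z\}$ form a configuration with $V(\chi)=0$.

\emph{The splittings in case (1).} If $\varepsilon=-1$, the only character of $k$ of order $2$ is $[d]^M=\omega^{(\ell-1)/2}$, and so
$$\gamma^N=\omega^M[d]^{-Me_0}=\omega^{(\ell+1)/2-(\ell-1)/2}=\omega.$$
By Lemma~\ref{lm:jacobi}, for either value of $\varepsilon$, the characters $\gamma J_0$, $\gamma J_1$ and $J_0/J_1$ have order dividing $N$. They are therefore powers of $[\ell]$.

We carry out the splittings one at a time by Lemma~\ref{lm:collision}, and preserve two properties:
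\begin{enumerate}
\item[(a)] $G_k$ acts trivially on $V(\chi)$;
\item[(b)] at a point of $Z$ produced by a splitting of type $i$, the leading term is $J_i^{-1}$ with respect to some local parameter defined over $\Q_\ell$.
\end{enumerate}
Suppose that the next splitting has type $i$ and concerns a point of exponent $e$. There is a local parameter $w$ over $\Q_\ell$ at this point for which the leading term is $J_i^{-1}$. If $e$ is not a unit, this is (b) together with the rule in Definition~\ref{def:list}. If $e$ is a unit, the leading term we already have is $\gamma$, $J_0^{-1}$ or $J_1^{-1}$, and scaling the parameter by powers of $\ell$ multiplies it by an arbitrary power of $[\ell]$.

Only the differential of $w$ matters, so we may take $w$ as in Lemma~\ref{lm:collision}. We take for $t$ a large power of $\ell^N$. Then $[t]=1$ and $\alpha=1$, and $\nu$ is trivial on $G_k$. So (a) and (b) hold for $\chi_t$.

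\emph{The splittings in case (2).} The list has $g+1$ entries, so there are $g$ splittings. Here $N=\ell-1$, and every character of $\Q_\ell$ has the form $[t]$ with $t$ arbitrarily small. Since each $e$ is a unit, we can arrange that $\alpha=\alpha_i$ at the $i$-th splitting.

\emph{Comparison with the family.} Let $(\chi,Z)$ be the final configuration. For each $e\in A$, exactly $2m$ points of $Z\cup\tau Z$ have exponent $e$. Choose $h_e\in\Q_\ell(Y')$ with these zeros and with divisor of poles $mD$, in such a way that $h_{-e}=\tau^*h_e$. The pairs $\{e,-e\}$ correspond to the places of $R^+$ above $\ell$, so these functions define an element $h\in H^0(Y^+,\mathcal O(mD))\otimes_\Q\Q_\ell$. The points of exponent $M$ are the zeros of a polynomial $f\in\Q_\ell[x]$ of degree $2n+1$. Thus $P=(h,f)$ lies in $U(\Q_\ell)$.

Over $k$, the characters $\chi_P$ and $\chi$ have the same exponents, so their ratio is a character of $k$. Its square is trivial by \eqref{eq:sym}. It therefore equals $\{s\}$ for some $s\in\Q_\ell^\times$. After replacing $f$ by $sf$, we have $\chi_P=\chi$ over $k$.
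\end{proof}

\section{Local conditions at $p$}\label{sec:p}

At the remaining primes of $S$ we ask for good reduction.

\begin{pr}\label{pr:p}
Let $p\in S\setminus\{\ell\}$, and suppose that $m\geq\varphi$. There is a point $P\in U(\Q_p)$ such that $V(\chi_P)$ is unramified.
\end{pr}

\begin{proof}
The prime $p$ does not divide $Ncd$, so the equations of $Y$ and $Y^+$ define smooth models at the places above $p$. Choose $f\in\Z_p[x]$ monic of degree $2n+1$ and irreducible modulo $p$, with $f=x$ if $n=0$.

The field $R^+$ has at most $\varphi/2$ places $v$ above $p$, all with the same residue field $\F$. Let $\F_{p^\delta}$ be the extension of $\F$ of degree $2m$. Then $\delta$ is even and $\delta\geq2\varphi\geq4$. There are at least $(p^\delta-3)/2$ elements $\xi\in\F_{p^\delta}$ such that $\xi^2-d$ is a non-zero square, and at most $2p^{\delta/2}$ of them lie in a proper subfield. Since $p\geq3$, we have
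$$\frac{p^\delta-3-4p^{\delta/2}}{2\delta}\geq\frac\delta4\geq\frac\varphi2.$$
So we can attach to each $v$ such an element $\xi_v$, of degree $\delta$ over $\F_p$, with no two of them conjugate.

Every element of $\F$ is a square in $\F_{p^\delta}$. Hence $\xi_v$ is the $x$-coordinate of a closed point of degree $2m$ on the reduction of $Y^+$ at $v$. This point is the divisor of zeros of a section of $\mathcal O(mD)$. Lifting these sections gives $h\in H^0(Y^+,\mathcal O(mD))\otimes_\Q\Q_p$.

The $\xi_v$ have even degree at least $4$, so they are not roots of $f$ or of $x^2-d$. The zeros of $f\prod_eh_e$ are thus distinct modulo $p$ and do not meet $D$. In particular $P=(h,f)\in U(\Q_p)$. Since $\lambda$ is unramified, \eqref{eq:geom} shows that $\chi_P$ extends to a tame lisse sheaf on the complement of an \'etale divisor in a smooth proper curve over $\Z_p^\nr$. As $p\neq\ell$, its cohomology is unramified (cf.~\cite[Exp.~XIII]{SGA7}).
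\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first determine the monodromy of the family. Let $G^\nu\subset\GSp_{2g}(\F_\ell)$ be the group of elements whose multiplier lies in $\nu(G_\Q)$.

\begin{pr}\label{pr:monodromy}
The representation of $\pi_1(U)$ given by $\mathcal V$ can be defined over $\F_\ell$. It is symplectic with multiplier $\nu$ and has image $G^\nu$. The image of $\pi_1(U_{\overline\Q})$ is $\Sp_{2g}(\F_\ell)$.
\end{pr}

\begin{proof}
Take a complex point $(h,f)$ of $U$, write $f=(x-s)f_1$, and let $s$ vary. We remain in $U$ as long as $s$ avoids the set $B$ formed by $\pm\sqrt d$ and the $x$-coordinates of the zeros of $f_1\prod_eh_e$.

The character $\chi_1=\chi_P\{x-s\}$ does not depend on $s$. Let $\mathcal L$ be its direct image under $x\colon Y\to\PP^1$, a local system of rank $2$ on $\C\setminus B$. It is absolutely irreducible, because $\tau^*\chi_1=\chi_1^{-1}\neq\chi_1$. Its local monodromies are semisimple, and at $\pm\sqrt d$ they have eigenvalues $1$ and $-1$.

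The restriction of $\mathcal V$ to the $s$-line is the local system of Proposition~\ref{pr:mc}. So it is absolutely irreducible. Its monodromy group $G$ is generated by the $T_b'$. Each $T_b'-1$ has rank at most $2$, no $T_b'$ has the eigenvalue $-1$, and $T'_{\sqrt d}$ is a transvection.

If $\varepsilon=-1$, then \eqref{eq:sym} shows that $\mathcal V$ is isomorphic to its Frobenius twist. Being absolutely irreducible, it has an $\F_\ell$-form $W$. If $\varepsilon=1$, it is already defined over $\F_\ell$, and we call it $W$. By \eqref{eq:dual} and \eqref{eq:sym} at the generic point of $U$, we have $W^\vee\simeq W\otimes\nu^{-1}$. So $W$ carries a non-degenerate bilinear form on which $\pi_1(U)$ acts through $\nu$, and $G$ preserves this form.

Since $\dim W\geq4$, the group $G$ cannot contain $\SL(W)$. By Lemma~\ref{lm:group} it contains $\Sp(W)$ for some symplectic form, which must be proportional to the given form. The proposition follows, because $\pi_1(U)$ maps onto $G_\Q$.
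\end{proof}

For $P\in U(\Q)$, let $\rho_P\colon G_\Q\to G^\nu$ be the specialisation at $P$. We can now state the precise form of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:refined}
Let $S$ be a finite set of primes containing $\ell$ and no divisor of $N$, and let $\nu$ be a suitable character unramified at $S$. Suppose that there is an admissible list of shape $(m,n)$, and that $m\geq\varphi$ if $S\neq\{\ell\}$. Put $g=m\varphi+2n$.

There is a non-empty open subset $\Omega\subset\prod_{p\in S}U(\Q_p)$ such that $\rho_P$ is unramified at $S$ for every $P\in U(\Q)\cap\Omega$. Infinitely many of these representations have image $G^\nu$, and their projectivisations cut out infinitely many distinct fields.
\end{thm}

\begin{proof}
By Krasner's lemma, the isomorphism class of the fibre of $\mathcal V$ is locally constant on $U(\Q_p)$. We take for $\Omega$ a product of small neighbourhoods of the points given by Propositions~\ref{pr:ell}(1) and~\ref{pr:p}.

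Let $L$ be any number field. By Proposition~\ref{pr:monodromy} and Hilbert's irreducibility theorem, for $P$ outside a thin subset of $U(\Q)$ we have $\rho_P(G_\Q)=G^\nu$ and $\rho_P(G_L)\supset\Sp_{2g}(\F_\ell)$. Since $U$ is open in an affine space, the complement of a thin set meets $\Omega$ (cf.~\cite{Eke}, \cite[Chapter~3]{Ser}). Taking for $L$ the compositum of the fields already constructed, we obtain a new field at each step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ consist of $\ell$ and the given primes. Since $g$ and $\varphi$ are even, we can write $g=m\varphi+2n$ with $0\leq2n<\varphi$. We have $g\geq\ell^3/4\geq M^3$ and $\varphi<M$, so $m\geq M^2$. Hence
$$2m\geq2M^2\geq3M+\tfrac12M(M+1)+2\geq3\varphi+n(M+1)+2,$$
and Proposition~\ref{pr:lists} provides an admissible list. By Theorem~\ref{thm:refined}, it remains to choose $\nu$.

If $\ell\equiv3\pmod4$, take $\nu=1$. Then $G^\nu=\Sp_{2g}(\F_\ell)$, whose projective image is $\PSp_{2g}(\F_\ell)$.

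If $\ell\equiv1\pmod4$, choose a prime $r\notin S$ with $r\equiv3\pmod4$ which is not a square modulo $\ell$, and take $\nu=\{-r\}$. Then $\psi$ is even and $F=\Q(\sqrt\ell)$. The character $\nu$ ramifies only at $r$, which is inert in $F$, so it is suitable. Since $-1$ is a square in $\F_\ell$, the projective image of $G^\nu$ is $\PSp_{2g}(\F_\ell)$.

Finally, for any $\ell$, choose a prime $r\notin S$ with $r\equiv\ell\pmod{2(\ell-1)}$, and let $\nu$ be a character of conductor $r$ and order $\ell-1$. It is odd, because $(r-1)/(\ell-1)$ is odd, and $r$ ramifies in $F$. So $\nu$ is suitable, and $G^\nu=\GSp_{2g}(\F_\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Take $S=\{\ell\}$, $\nu=1$, $n=0$ and $m=g/\varphi$. As above, Proposition~\ref{pr:lists} applies, and only units are split. We repeat the proof of Theorem~\ref{thm:refined} with the point given by Proposition~\ref{pr:ell}(2).
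\end{proof}

\section{Constructing admissible lists}\label{sec:lists}

We now prove the combinatorial statement used in Section~\ref{sec:ell}, and then give some examples.

\subsection{Proof of Proposition~\ref{pr:lists}}

Among the classes modulo $N$ which are prime to $M$, the odd ones are the units and the even ones form $A$. Consider the graph whose vertices are the units, with an edge between $s$ and $s'$ when $s-s'\in A$. We \emph{move} from $s$ to $s'$ by splitting $s$ into $s-s'$ and $s'$. This is always allowed, and it deposits in the list one entry from the pair $\pm(s-s')$.

Any two vertices $s,s'$ are joined by a path of length at most $3$. Suppose first that $3\nmid M$ or that $s\equiv s'\pmod3$. For each prime dividing $M$ there is then a residue different from $0$, $s$ and $s'$, and the Chinese Remainder Theorem gives a common neighbour. In the remaining case, we first move from $s$ to $-s$.

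Put $a=M+1\in A$. Starting from the unit $M+2$, we proceed as follows.

\medskip\noindent\textbf{Step 1.} Split $M+2$ into $a$ and $1$.

\medskip\noindent\textbf{Step 2.} Repeat the following $n$ times. Split $1$ into $2$ and $N-1$. Then perform the splittings
$$N-1\to(1,N-2),\quad N-2\to(1,N-3),\quad N-3\to(2,N-5),\quad\dots,\quad3\to(2,1).$$
The first of these splits a unit and all have type $0$, so the rule is obeyed. They produce three entries $1$ and $M-2$ entries $2$. Split two of the entries $1$ into $M$ and $a$.

One entry $1$ remains. Each repetition has deposited two entries $M$, two entries $a$, and $M-1$ entries $2$.

\medskip\noindent\textbf{Step 3.} For each pair $\{e,-e\}\subset A$, move from $1$ to the unit $e+M$ along a path of length at most $3$. Move from $e+M$ to $2e+M$ and back $j_e$ times, where $j_e\geq0$ will be chosen below. Return to $1$ along the same path.

\medskip\noindent\textbf{Step 4.} Split $1$ into $M$ and $a$.

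\medskip
The resulting list is admissible. It has $2n+1$ entries equal to $M$, and all its other entries lie in $A$.

Take first all $j_e=0$. Each pair $\{e,-e\}$ then receives an even number of entries. Indeed, Steps 1 and 4 together deposit $a$ twice, $M-1$ is even, and every edge in Step 3 is crossed in both directions. Altogether at most $2+n(M+1)+3\varphi\leq2m$ entries lie in $A$.

Increasing $j_e$ by one adds two entries to the pair $\{e,-e\}$ and changes nothing else. So we can bring every pair to exactly $2m$ entries. If $n=0$, Step 2 is absent and only units are split. \qed

\subsection{Examples}

Suppose that $M$ is prime. For each pair $\{e,-e\}\subset A$, one of $1+e$ and $1-e$ is a unit, so we can deposit two entries of this pair by moving from $1$ to a neighbour and back. Together with Steps 1 and 4, this gives lists of shape $(m,0)$ for every $m\geq1$, in which only units are split.

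With the characters $\nu$ of Section~\ref{sec:proof}, Theorem~\ref{thm:refined} then realises $\GSp_{2g}(\F_\ell)$ and $\PSp_{2g}(\F_\ell)$ without ramification at $\ell$ for every positive multiple $g$ of $M-1$. For instance:
\begin{itemize}
\item $\ell=5$ or $7$: here $N=6$, and every even $g$ occurs. The splittings $5\to(4,1)\to(4,4,3)$ give $g=2$.
\item $\ell=11$: here $N=10$, and every multiple $g$ of $4$ occurs.
\item $\ell=13$: here $N=14$, and every multiple $g$ of $6$ occurs.
\end{itemize}
For $\ell=7$ and $\ell=11$, Proposition~\ref{pr:ell}(2) applies as well. Thus there is an $\Sp_4(\F_7)$-extension of $\Q$ in which $7$ splits completely, and an $\Sp_8(\F_{11})$-extension in which $11$ splits completely.

\end{document}
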